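\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\End}{{\mathcal E}nd}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\begin{document}
\title[Rational Hodge isometries of $K3$ surfaces]
{Rational Hodge isometries of $K3$ surfaces are algebraic:
a proof without moduli of sheaves}
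\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Buskin's theorem that rational Hodge isometries between
projective $K3$ surfaces are induced by algebraic cycles. The cycles come from small
deformations of an explicit projective bundle over the square of a $K3$ surface.
The proof uses the classical theory of periods and Kodaira--Spencer theory. It needs
no moduli of sheaves, stability, twisted sheaves, derived equivalences or
hyperholomorphic bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a $K3$ surface we mean a compact complex surface $S$ which is simply connected and
carries a nowhere vanishing holomorphic $2$-form $\sigma_S$. The intersection form
makes $H^2(S,\ZZ)$ isometric to the even unimodular lattice $\Lambda$ of signature
$(3,19)$. For two such surfaces, Poincar\'e duality turns a linear map
$\varphi\colon H^2(S_1,\QQ)\to H^2(S_2,\QQ)$ into a class
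$$Z_\varphi\in H^2(S_1,\QQ)\otimes H^2(S_2,\QQ)\subset H^4(S_1\times S_2,\QQ).$$
When the surfaces are projective, we call $\varphi$ \emph{algebraic} if $Z_\varphi$ is
a rational linear combination of classes of subvarieties. Integral Hodge isometries
are algebraic by the Torelli theorem \cite{PS}, and Shafarevich \cite{Sh} raised the
same question for rational ones. We give a new proof of the answer.

\begin{thm}[Buskin \cite{Bu}]\label{main}
For any projective $K3$ surfaces $S_1$ and $S_2$, every Hodge isometry
$\varphi\colon H^2(S_1,\QQ)\to H^2(S_2,\QQ)$ is algebraic.
\end{thm}

Since a surface $Z\subset S_1\times S_2$ has class $-c_2(\OO_Z)$, the theorem also
expresses $Z_\varphi$ through Chern classes of coherent sheaves. Its proof is
completed in Section \ref{sec-proof}.

Mukai \cite{Mu1} proved the theorem for Picard number at least $11$, and Nikulin
\cite{Ni} for Picard number at least $5$. In \cite{Mu2} Mukai announced the general
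case, to be obtained from moduli spaces of projective bundles. Buskin's proof starts
with the universal bundle of one of Mukai's moduli spaces and carries it along chains
of twistor lines, by Verbitsky's theory of hyperholomorphic bundles. Markman
\cite{Ma1} extended this method to varieties of $K3^{[n]}$-type. The shortest earlier
proof known to us is that of Huybrechts \cite{H2}. It deduces the theorem from the
twisted derived Torelli theorem \cite{HS}. The cycles are then supplied by Yoshioka's
work \cite{Yo} on moduli of stable twisted sheaves, which constructs these spaces,
shows that they are nonempty and computes their periods. (A proof of the Hodge
conjecture for all products of $K3$ surfaces was announced in \cite{OA} and then
withdrawn. We make no use of it.)

In the proof below a single exact sequence takes the place of the moduli theory.
For a non-isotropic vector $b\in\Lambda$ let
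$$r_b(v)=v-\frac{2(v,b)}{(b,b)}\,b$$
be the corresponding reflection of $\Lambda_\QQ$. As in \cite{Bu} and \cite{H2}, the
Cartan--Dieudonn\'e theorem reduces the problem to reflections, and it suffices to
treat $r_b$ for $b$ primitive with $(b,b)=2n\geqslant 4$. For this we use three
ingredients.

\smallskip
1) If $b$ is the hyperplane class of a $K3$ surface $S\subset\PP^{n+1}$, then $r_b$ is
induced by a characteristic class of a vector bundle $E$ on $S\times S$. The fiber of
$E$ at a pair of distinct points is the space of linear forms vanishing at both
(Proposition \ref{example}).

2) The manifold $P=\PP(E)$ has $H^2(P,T_P)=0$. Its small deformations show that $r_b$
is algebraic at all projective periods in some open subset of the $20$-dimensional
period domain (Proposition \ref{local}).

3) A unipotent integral isometry moves this open set so that it meets any prescribed
family of polarized $K3$ surfaces (Lemma \ref{move}). Algebraicity then spreads over
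that family by Baire's theorem (Proposition \ref{global}).
\smallskip

\noindent Because of 3), the bundle only has to be deformed over an arbitrarily small
base. This is why stability plays no role.

Several of these ideas come from earlier work. The bundle $E$ results from applying
Mukai's reflection functor \cite{Mu1} twice, and Lemma \ref{twist} is a numerical form
of the known fact that this functor is fully faithful; see also \cite{ST}. Mukai
\cite{Mu2} reads off the isometry from the second Chern class attached to a projective
bundle. The plan of deforming one example for each $n$, with both factors moving, is
Buskin's. The computation in 2) is a case of the semiregularity principle of Bloch and
Buchweitz--Flenner \cite{Bl,BF}, and is close to Toda's first order deformations of
Fourier--Mukai kernels \cite{To}. Semiregularity followed by a countability argument
is the strategy of Markman's work on Weil classes \cite{Ma2}. Lemma \ref{move} is an
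elementary substitute for density theorems such as those of \cite{MM,Ve}. What is new
here, to our knowledge, is the use of this explicit bundle together with 3), which
makes a local deformation argument sufficient. We prove 1)--3) in full. Apart from
textbook material, the results we quote are listed in Subsections \ref{sec-facts}
and \ref{sec-KS}. The argument does not recover the finer results of \cite{H2} on Chow
motives, or those of \cite{Bu} on non-projective surfaces.

\section{Periods and isometries}

\subsection{Classical facts on $K3$ surfaces}\label{sec-facts}
Let
$$\Omega=\{[\sigma]\in\PP(\Lambda_\CC)\mid(\sigma,\sigma)=0,\
(\sigma,\bar\sigma)>0\}$$
be the period domain. A \emph{marking} of $S$ is an isometry
$\eta\colon H^2(S,\ZZ)\to\Lambda$, and the \emph{period} of $(S,\eta)$ is
$x=[\eta(\sigma_S)]$. The marking identifies $\Pic(S)$ with $x^\perp\cap\Lambda$. The
surface is projective exactly when this lattice contains a vector of positive square,
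and we then call $x$ \emph{projective}. The group $O(\Lambda_\QQ)$ preserves the set
of projective periods. For $h\in\Lambda$ with $(h,h)>0$, the manifold
$\Omega_h=\Omega\cap h^\perp$ has two connected components, exchanged by complex
conjugation.

For projective $S$ let $W(S)$ be the group generated by the reflections in the classes
of smooth rational curves. We use the following facts. For (A)--(E) see
\cite[Chapters 6--8 and 14]{H1}; (F) is due to Saint-Donat \cite{SD}.
\begin{itemize}
\item[(A)] The universal deformation of a marked $K3$ surface has a smooth base, on
which the period map is a local isomorphism to $\Omega$.
\item[(B)] Every point of $\Omega$ is the period of a marked $K3$ surface.
\item[(C)] If $h\in\Pic(S)$ has positive square and is orthogonal to no class of
square $-2$ in $\Pic(S)$, then an element of $\pm W(S)$ takes $h$ to an ample class.
\item[(D)] For projective $S_1,S_2$, every Hodge isometry
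$H^2(S_1,\ZZ)\to H^2(S_2,\ZZ)$ is of the form $\pm w\circ f_*$, with $w\in W(S_2)$ and
$f\colon S_1\to S_2$ an isomorphism.
\item[(E)] $O(\Lambda)$ is transitive on the primitive vectors of any given square.
\item[(F)] If $\Pic(S)$ is generated by an ample line bundle $L$ with
$(L,L)\geqslant4$, then $L$ is very ample.
\end{itemize}

\subsection{Isometries algebraic at a period}
A class $z\in H^4(S_1\times S_2,\QQ)$ induces a map
$\varphi\colon H^2(S_1,\QQ)\to H^2(S_2,\QQ)$, and $z-Z_\varphi$ is a combination of
$[pt\times S_2]$ and $[S_1\times pt]$. So, for projective surfaces, $\varphi$ is
algebraic as soon as $z$ is. Compositions of algebraic maps are algebraic, by
composition of correspondences. The reflection in a smooth rational curve $C$ is
induced by $[\Delta]+[C\times C]$, where $\Delta$ is the diagonal. Hence integral
Hodge isometries are algebraic, by (D).

\begin{defi}
An isometry $\phi\in O(\Lambda_\QQ)$ is \emph{algebraic at} a projective period $x$ if
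$\eta_2^{-1}\phi\,\eta_1$ is algebraic for marked $K3$ surfaces $(S_1,\eta_1)$ and
$(S_2,\eta_2)$ with periods $x$ and $\phi(x)$.
\end{defi}

Such surfaces exist by (B). Two choices differ by integral Hodge isometries, so the
condition does not depend on the choice.

\begin{rem}\label{rules}
By the above, elements of $O(\Lambda)$ are algebraic at every projective period. If
$\phi$ is algebraic at $x$ and $\phi'$ is algebraic at $\phi(x)$, then $\phi'\phi$ is
algebraic at $x$.
\end{rem}

\subsection{Moving an open set of periods}

\begin{lem}\label{move}
Let $U\subset\Omega$ be open and nonempty, let $h\in\Lambda$ have positive square, and
let $m$ be a positive integer. There is $g\in O(\Lambda)$ with $g\equiv1\pmod m$ such
that $g(U)$ meets $\Omega_h$.
\end{lem}

\begin{proof}
Let $C$ be the set of nonzero vectors of $\Lambda_\RR$ orthogonal to some point of
$U$. It is stable under $\RR^*$, and we claim that it is open. View periods as
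oriented positive definite planes in $\Lambda_\RR$. Let $v_0\neq0$ be orthogonal to a
plane $\langle a_1,a_2\rangle\in U$, and choose $w$ with $(w,v_0)\neq0$. For $v$ close
to $v_0$, the vectors $a_i-\frac{(a_i,v)}{(w,v)}w$ span a plane which is orthogonal to
$v$ and still lies in $U$. This proves the claim.

The orthogonal complement of a positive plane has signature $(1,19)$, so $C$ contains
an isotropic vector. The smooth quadric of isotropic lines has a rational point, so
its rational points are dense in its real points. Hence $C$ contains an isotropic
$e\in\Lambda$ with $(h,e)\neq0$. Choose $a\in\Lambda$ with $(a,e)=0$ and $(a,a)\neq0$.
For $k\in m\ZZ$ the Eichler transvection
$$g_k(v)=v+k(v,e)a-k(v,a)e-k^2\,\frac{(a,a)}2\,(v,e)e$$
lies in $O(\Lambda)$ and is congruent to $1$ modulo $m$. As $k\to\infty$, the vector
$g_k(h)/k^2$ tends to a nonzero multiple of $e$. So $g_k(h)\in C$ for large $k$, and
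we take $g=g_k^{-1}$.
\end{proof}

\section{The basic example}\label{sec-example}

Let $S$ be a $K3$ surface with a very ample line bundle $L$ of square
$2n\geqslant4$, and put $\ell=c_1(L)$. Then $h^0(L)=n+2$, and $L$ has no higher
cohomology. Let $p,q\colon X=S\times S\to S$ be the projections and $I_\Delta$ the
ideal sheaf of the diagonal. Pushing forward
$$0\to I_\Delta\otimes p^*L\to p^*L\to p^*L|_\Delta\to0$$
by $q$, we see that $I_\Delta\otimes p^*L$ has no higher direct images, and that
$$M:=q_*(I_\Delta\otimes p^*L)=\ker\bigl(H^0(L)\otimes\OO_S\to L\bigr).$$
This is a bundle of rank $n+1$ whose fiber at $s$ is $H^0(I_s\otimes L)$. As $L$ is
very ample, these sections generate $I_s\otimes L$, which is the restriction of
$I_\Delta\otimes p^*L$ to $S\times\{s\}$. So the evaluation map is surjective, and we
define $E$ by the exact sequence
\begin{equation}\label{def-E}
0\to E\to q^*M\to I_\Delta\otimes p^*L\to0.
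\end{equation}
The diagonal is smooth of codimension $2$, so the stalks of $I_\Delta$ have projective
dimension at most $1$. Thus $E$ is locally free of rank $n$. Let $A$ be the bundle of
trace-free endomorphisms of $E$, and set
$$\kappa=\frac{ch_2(A)}{2n}=ch_2(E)-\frac{c_1(E)^2}{2n}\in H^4(X,\QQ).$$

\begin{prop}\label{example}
The class $\kappa$ induces the reflection $r_\ell$ of $H^2(S,\QQ)$, and
$\dim H^2(X,A)\leqslant20$.
\end{prop}

For the second assertion we need a lemma.

\begin{lem}\label{twist}
Let $0\to K\xrightarrow{\iota}q^*N\xrightarrow{\varepsilon}G\to0$ be an exact sequence
of coherent sheaves on $X$, where $N$ is a vector bundle on $S$. Assume that
$\varepsilon$ induces an isomorphism $N\cong q_*G$ and that $R^iq_*G=0$ for $i>0$.
Then $\dim\Ext^i(K,K)=\dim\Ext^i(G,G)$ for all $i$.
\end{lem}

\begin{proof}
Put $F=q^*N$ and
$$H=\Ext^*(F,F)=H^*(S,\OO_S)\otimes\Ext^*(N,N),\qquad H_0=q^*\Ext^*(N,N)\subset H.$$
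Since the canonical bundle of $X$ is trivial, Serre duality gives a nondegenerate
pairing on $H$. On $H_0$ it factors through $H^4(S,\OO_S)=0$, and $\dim H=2\dim H_0$.
So $H_0^\perp=H_0$.

By the assumptions and the projection formula, the map
$u\colon H\to\Ext^*(F,G)$, $a\mapsto\varepsilon a$, restricts to an isomorphism on
$H_0$. Thus $u$ is surjective and $H=H_0\oplus\ker u$. Its Serre dual
$u^\vee\colon\Ext^*(G,F)\to H$, $c\mapsto c\,\varepsilon$, is therefore injective, and
its image $(\ker u)^\perp$ is a complement to $H_0^\perp=H_0$. The long exact sequence
for $\Ext^*(-,F)$ now shows that $a\mapsto a\iota$ is an isomorphism
$H_0\to\Ext^*(K,F)$. Consequently, in the long exact sequences
\begin{gather*}
\cdots\to\Ext^i(K,K)\to\Ext^i(K,F)\to\Ext^i(K,G)\to\cdots,\\
\cdots\to\Ext^i(G,G)\to\Ext^i(F,G)\to\Ext^i(K,G)\to\cdots,
\end{gather*}
both arrows into $\Ext^*(K,G)$ are identified with the same map
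$a\mapsto\varepsilon a\iota$ on $H_0$. The dimensions of its kernel and cokernel in
each degree determine those of the remaining terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
In the Grothendieck group of $X$ we have
$$[E]=(n+2)[\OO_X]-[p^*L]-[q^*L]+[p^*L|_\Delta].$$
With $\ell_1=p^*\ell$ and $\ell_2=q^*\ell$, this gives $c_1(E)=-\ell_1-\ell_2$ and
$ch_2(E)=[\Delta]-\frac12(\ell_1^2+\ell_2^2)$. Hence
$$\kappa=[\Delta]-\frac{\ell_1\ell_2}{n}-\frac{n+1}{2n}(\ell_1^2+\ell_2^2),$$
which acts on $H^2(S,\QQ)$ by $v\mapsto v-\frac{(v,\ell)}{n}\ell=r_\ell(v)$.

Apply Lemma \ref{twist} to (\ref{def-E}) and to
$0\to I_\Delta\to\OO_X\to\OO_\Delta\to0$. We get
$$h^2(\End\,E)=\dim\Ext^2(I_\Delta,I_\Delta)=\dim\Ext^2(\OO_\Delta,\OO_\Delta).$$
Since ${\mathcal E}xt^j(\OO_\Delta,\OO_\Delta)=\wedge^jT_S$, the local-to-global
spectral sequence bounds the last number by
$h^2(\OO_S)+h^1(T_S)+h^0(\wedge^2T_S)=22$. Finally, $\End\,E=\OO_X\oplus A$ and
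$h^2(\OO_X)=2$.
\end{proof}

\section{Deformations of the projective bundle}

\subsection{Generalities on deformations}\label{sec-KS}
We quote two theorems on a compact complex manifold $P$.
\begin{itemize}
\item[(G)] (Kodaira--Nirenberg--Spencer \cite{KNS}.) If $H^2(P,T_P)=0$, there is a
deformation $\mathcal P\to B$ of $P$ over a ball whose Kodaira--Spencer map
$T_0B\to H^1(P,T_P)$ is bijective.
\item[(H)] (Kodaira \cite{Ko}; see also \cite[Thm.\ 4.7]{BKS}.) Let $f\colon P\to Y$
be a holomorphic submersion onto a compact complex manifold, with $f_*\OO_P=\OO_Y$ and
$R^1f_*\OO_P=0$. Let $\mathcal P\to B$ be a deformation of $P$ over a ball. After
shrinking $B$, there are a deformation $\mathcal Y\to B$ of $Y$ and a holomorphic map
$\mathcal P\to\mathcal Y$ over $B$ which extends $f$.
\end{itemize}

\subsection{Vanishing of the obstructions}
Keep the notation of Section \ref{sec-example}, and let $\pi\colon P=\PP(E)\to X$ be
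the bundle of lines in $E$. The groups $H^0(T_S)$, $H^2(T_S)$ and $H^1(\OO_S)$ vanish,
so the K\"unneth formula gives
$$H^1(X,T_X)=H^1(S,T_S)\oplus H^1(S,T_S),\qquad H^2(X,T_X)=0.$$
The relative tangent bundle of $\pi$ has direct image $A$ and no higher direct images.
Hence $H^i(P,T_P)=H^i(X,\pi_*T_P)$, and there is an exact sequence
\begin{equation}\label{atiyah}
0\to A\to\pi_*T_P\to T_X\to0.
\end{equation}
Its cohomology sequence contains
\begin{equation}\label{long}
H^1(P,T_P)\to H^1(S,T_S)\oplus H^1(S,T_S)\xrightarrow{\ \ob\ }H^2(X,A)
\to H^2(P,T_P)\to0.
\end{equation}

\begin{lem}\label{unobstructed}
We have $H^2(P,T_P)=0$, and the map from $H^1(P,T_P)$ to the first summand
$H^1(S,T_S)$ is surjective.
\end{lem}

\begin{proof}
Both assertions follow from (\ref{long}) if $\ob$ maps the second summand onto
$H^2(X,A)$. That summand has dimension $20$. By Proposition \ref{example} it is
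therefore enough to show that $\ob$ is injective on it.

Choose a Hermitian metric on $E$, and let $\Theta$ be the trace-free part of its
curvature. This is a $\bar\partial$-closed $(1,1)$-form with values in $A$, and
$\tr(\Theta\wedge\Theta)$ represents a nonzero multiple of $\kappa$. The sequence
(\ref{atiyah}) is the Atiyah sequence of the principal $PGL_n$-bundle of $P$, so
$\Theta$ represents its extension class up to a nonzero constant \cite{At}. Thus, for
a $\bar\partial$-closed $T_X$-valued $(0,1)$-form $\xi$, we have $\ob[\xi]=0$ exactly
when the contraction $\xi\ctr\Theta$ is $\bar\partial$-exact. In that case
$$\xi\ctr\tr(\Theta\wedge\Theta)=2\tr\bigl((\xi\ctr\Theta)\wedge\Theta\bigr)$$
is $\bar\partial$-exact too, so that $[\xi]\ctr\kappa=0$ in $H^{1,3}(X)$.

Suppose now that $\ob(0,\zeta)=0$. As $r_\ell$ is invertible, the component of
$\kappa$ in $H^2(S)\otimes H^2(S)$ is $\sum\alpha_i\otimes\beta_i$ for two bases
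$(\alpha_i)$, $(\beta_i)$ of $H^2(S,\CC)$. Contraction with $\zeta$ kills $H^0(S)$ and
$H^4(S)$, so
$$0=(0,\zeta)\ctr\kappa=\sum\alpha_i\otimes(\zeta\ctr\beta_i).$$
Hence contraction with $\zeta$ vanishes on $H^2(S,\CC)$, and in particular
$\zeta\ctr\sigma_S=0$. Since $\sigma_S$ identifies $T_S$ with the cotangent bundle,
$\zeta=0$.
\end{proof}

\subsection{Algebraicity on an open set of periods}

\begin{prop}\label{local}
Let $b\in\Lambda$ be primitive with $(b,b)=2n\geqslant4$. There is a nonempty open set
$U\subset\Omega$, stable under complex conjugation, such that $r_b$ is algebraic at
every projective period in $U$.
\end{prop}

\begin{proof}
A very general $x\in\Omega_b$ satisfies $x^\perp\cap\Lambda=\ZZ b$, and then so does
$\bar x$. It suffices to find, for each such $x$, a neighborhood in $\Omega$ at whose
projective points $r_b$ is algebraic. Indeed, if $U_x$ and $U_{\bar x}$ are such open
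neighborhoods, we intersect $U_x$ with the conjugate of $U_{\bar x}$, and take for $U$
the union of the result and its conjugate.

Let $(S,\eta)$ have period $x$. By (F), one of the classes $\pm\eta^{-1}(b)$ belongs
to a very ample line bundle $L$. Form $\pi\colon P\to S\times S$ as above. By Lemma
\ref{unobstructed} we may take a deformation $\mathcal P\to B$ as in (G). We shrink
the ball $B$ whenever necessary.

The fibers of $p\pi$ and $q\pi$ are projective bundles over $S$, so they are connected
and have $H^1(\OO)=0$. By (H) these two maps extend to maps
$\mathcal P\to\mathcal S_1$ and $\mathcal P\to\mathcal S_2$, where the
$\mathcal S_i\to B$ are deformations of $S$. Extend $\eta$ to markings $\eta_{i,t}$ of
their fibers $S_{i,t}$, and let $x_t$ be the period of $(S_{1,t},\eta_{1,t})$. By
functoriality, the Kodaira--Spencer map of $\mathcal S_1$ is the composition
$$T_0B\xrightarrow{\ \sim\ }H^1(P,T_P)\to H^1(P,(p\pi)^*T_S)=H^1(S,T_S),$$
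which is surjective by Lemma \ref{unobstructed}. By (A), the map $t\mapsto x_t$ is a
submersion at $0$. So its image contains a neighborhood of $x$ in $\Omega$, however
small $B$ is.

The map $\Pi\colon\mathcal P\to\mathcal S_1\times_B\mathcal S_2$ is proper and equals
$\pi$ over $0$. For small $B$ it is thus a submersion, and its fibers are $\PP^{n-1}$
because projective space is rigid. By Grauert's theorem, the direct image $\mathcal A$
of its relative tangent bundle is a vector bundle which restricts to $A$ over $0$. The
classes $ch_2(\mathcal A_t)/2n$ form a flat family with value $\kappa$ at $0$. By
Proposition \ref{example} they induce the maps
$$\psi_t=\eta_{2,t}^{-1}\,r_b\,\eta_{1,t}\colon H^2(S_{1,t},\QQ)\to H^2(S_{2,t},\QQ).$$
As $\mathcal A_t$ is a holomorphic bundle on a K\"ahler manifold,
$ch_2(\mathcal A_t)$ has type $(2,2)$. So $\psi_t$ is a Hodge isometry, and the period
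of $(S_{2,t},\eta_{2,t})$ is $r_b(x_t)$. If $x_t$ is projective, then both surfaces
are projective and $\mathcal A_t$ is algebraic by GAGA. Thus $r_b$ is algebraic
at $x_t$.
\end{proof}

\section{Proof of the main result}\label{sec-proof}

\subsection{Reflections in vectors of positive square}
The following lemma is standard. Its proof is recalled in the Appendix.

\begin{lem}\label{baire}
Let $\mathcal X\subset\PP^N\times B$ be a smooth holomorphic family of projective
varieties over a ball $B$, and let $z_t\in H^{2k}(X_t,\QQ)$ be a flat family of
classes. If $z_t$ is algebraic for all $t$ in a nonempty open subset of $B$, then it
is algebraic for all $t\in B$.
\end{lem}

\begin{prop}\label{global}
If $b\in\Lambda$ is primitive and $(b,b)=2n>0$, then $r=r_b$ is algebraic at every
projective period $x$.
\end{prop}

\begin{proof}
For $n=1$ the reflection is integral, so let $n\geqslant2$.

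\emph{Step 1: a connected polarized family through $x$.}
Let $R$ be the set of vectors of square $-2$ in $\Lambda\cup r(\Lambda)$. It lies in
the lattice $\frac1n\Lambda$, and the orthogonal complement of a positive definite
$3$-space in $\Lambda_\RR$ is negative definite. So, given a compact set of positive
$3$-spaces, only finitely many $\delta\in R$ are orthogonal to one of them. We apply
this twice to the spaces spanned by a period plane and a positive vector orthogonal
to it.

First, the hyperplanes $\delta^\perp$ with $\delta\in R\cap x^\perp$ are locally
finite in the set of positive vectors of $(x^\perp\cap\Lambda)\otimes\RR$. Choose a
positive vector $h\in x^\perp\cap n\Lambda$ on none of them. Then $r(h)\in\Lambda$.
Second, the divisors $\delta^\perp\cap\Omega_h$ with $\delta\in R\cap h^\perp$ are
locally finite in $\Omega_h$, and none contains $x$. Let $D$ be their complement in
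the component of $\Omega_h$ through $x$. It is open, dense in that component, and
connected. All points of $D$ are projective. Let $D^\circ$ be the interior in $D$ of
the set of points at which $r$ is algebraic. We show that $D^\circ=D$.

\emph{Step 2: $D^\circ$ is nonempty.}
Take $U$ as in Proposition \ref{local}, and $g$ as in Lemma \ref{move} with $m=n^2$.
The endomorphisms $nr$ and $(g-1)/n^2$ are integral, so $rgr\in O(\Lambda)$. By Remark
\ref{rules} and the identity
$$r=(rgr)\circ r\circ g^{-1},$$
the reflection $r$ is algebraic at every projective point of $g(U)$. This open set
meets $\Omega_h$ and is stable under conjugation. So it meets both components of
$\Omega_h$, and therefore it meets $D$.

\emph{Step 3: $D^\circ$ is closed in $D$.}
Let $y\in D$, and let $(S_1,\eta_1)$ and $(S_2,\eta_2)$ have periods $y$ and $r(y)$.
By the definition of $D$, the classes $\eta_1^{-1}(h)$ and $\eta_2^{-1}(r(h))$ satisfy
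the hypothesis of (C). Changing $\eta_i$ by an element of $\pm W(S_i)$ does not affect
the period, so we may assume that both classes are ample. By (A), over a small ball
$B\subset D$ around $y$ there are deformations of these marked surfaces whose fibers
at $t\in B$ have periods $t$ and $r(t)$. The two classes stay of type $(1,1)$, so the
ample line bundles extend. After shrinking $B$, the fiber product of the two families
thus embeds in some $\PP^N\times B$. If $y$ lies in the closure of $D^\circ$, then
Lemma \ref{baire} applies to the classes of the isometries
$\eta_{2,t}^{-1}\,r\,\eta_{1,t}$, and gives $B\subset D^\circ$.

Since $D$ is connected, $D^\circ=D$. In particular $r$ is algebraic at $x$.
\end{proof}

\subsection{Reduction to the case of a positive reflection}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma\subset O(\Lambda_\QQ)$ be the set of isometries which are algebraic at
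every projective period. We have to show that $\Gamma=O(\Lambda_\QQ)$. By Remark
\ref{rules} and Proposition \ref{global}, the set $\Gamma$ is closed under
composition, and it contains $O(\Lambda)$ and all reflections in vectors of positive
square.

Let $b$ be primitive with $(b,b)=-2n<0$. By (E) we can write $b=e-nf$, where
$e,f\in\Lambda$ are isotropic and $(e,f)=1$. The vector $b'=e+nf$ has square $2n$ and
is orthogonal to $b$. So $r_br_{b'}$ acts as $-1$ on the unimodular sublattice
$\ZZ e+\ZZ f$ and as $1$ on its orthogonal complement. Hence
$r_br_{b'}\in O(\Lambda)$, and $r_b=(r_br_{b'})r_{b'}\in\Gamma$.

Thus $\Gamma$ contains every reflection of $\Lambda_\QQ$. By the Cartan--Dieudonn\'e
theorem, every element of $O(\Lambda_\QQ)$ is a product of reflections.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{baire}]
Consider the relative Hilbert scheme of subschemes of codimension $k$ in the fibers of
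$\mathcal X\to B$. It has countably many connected components $T_j$, each proper over
$B$. The image $B_j\subset B$ of $T_j$ is therefore a closed analytic subset. Identify
the cohomology groups of all fibers by parallel transport, so that $z_t$ becomes a
constant class $z$. All subschemes parametrized by $T_j$ have the same fundamental
class $c_j$. So the set of $t$ for which $z_t$ is algebraic is
$$\bigcup_J\ \bigcap_{j\in J}B_j,$$
where $J$ runs over the finite sets of indices with $z\in\sum_{j\in J}\QQ c_j$. This
countable union of closed analytic sets contains a nonempty open set. By Baire's
theorem one of them has an interior point, and it then equals $B$.
\end{proof}

\end{document}
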